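\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of chaos in some mixed $p$-spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chen and Panchenko on chaos in disorder and
temperature, without their Ghirlanda-Guerra identities for coupled systems. Weak chaos
follows from two Gaussian integrations by parts and, in the case of temperature, no longer
depends on the Parisi formula. The bound on the overlap in terms of the Parisi measures then
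follows from weak chaos and a lemma about a single system, however the two systems are coupled.
\end{abstract}

\section{Introduction and main results.}

Fisher and Huse \cite{FH} and Bray and Moore \cite{BM} predicted that a small change in the
parameters of a spin glass reorganizes its Gibbs measure. For even mixed $p$-spin models, chaos
in disorder was proved by Chatterjee \cite{Chatt} and, with external field, by Chen
\cite{Chen13}. Chen and Panchenko \cite{CP} obtained results that allow odd interactions and
some changes of temperature, by extending the Ghirlanda-Guerra identities \cite{GG} to a pair
of systems. These coupled identities were used again by Chen \cite{Chen14} and Panchenko
\cite{Pan16} to prove chaos in temperature for generic even models. By other methods, Eldan
\cite{Eldan} treated chaos of the ground state, and Aronow and Lopatto \cite{AL} chaos in
temperature for the Sherrington-Kirkpatrick model. The purpose of this paper is to prove all
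four theorems of \cite{CP} by a shorter route.

Let $\Sigma_N=\{-1,+1\}^N$, with the overlap $R(\sigma,\rho)=N^{-1}\sum_{i\le N}\sigma_i\rho_i$.
For $j=1,2$, the Hamiltonian of system $j$ is
\[
H_N^j=\sum_{p\ge1}\beta_{j,p}H^j_{N,p},\qquad
H^j_{N,p}(\sigma)=\frac1{N^{(p-1)/2}}\sum_{i_1,\ldots,i_p\le N}
g^j_{i_1,\ldots,i_p}\sigma_{i_1}\cdots\sigma_{i_p},
\]
where $\sum_p2^p\beta_{j,p}^2<\infty$ and the pairs
$(g^1_{i_1,\ldots,i_p},g^2_{i_1,\ldots,i_p})$ are independent Gaussian vectors with standard
marginals. In particular, $\e H^j_{N,p}(\sigma)H^j_{N,p}(\rho)=NR(\sigma,\rho)^p$. Let
$G_N^j=\exp(H_N^j)/Z_N^j$ be the Gibbs measures. Given the disorder, we sample independent
replicas $(\sigma^l)_{l\ge1}$ from $G_N^1$ and $(\rho^l)_{l\ge1}$ from $G_N^2$, write
$\la\cdot\ra$ for the average over them, and set
\[
R_{l,l'}=R(\sigma^l,\rho^{l'}),\qquad R^1_{l,l'}=R(\sigma^l,\sigma^{l'}).
\]

\smallskip\noindent
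\textbf{Weak chaos.} This is the concentration of the cross overlap around its Gibbs average,
in one of the two forms
\begin{align}
&\lim_{N\to\infty}\e\bigl\la\bigl(|R_{1,1}|-\la|R_{1,1}|\ra\bigr)^2\bigr\ra=0,\label{Weven}\\
&\lim_{N\to\infty}\e\bigl\la\bigl(R_{1,1}-\la R_{1,1}\ra\bigr)^2\bigr\ra=0.\label{Wodd}
\end{align}
Taking absolute values does not increase the variance, so (\ref{Wodd}) implies (\ref{Weven}).
Let $\I_j=\{p:\beta_{j,p}\ne0\}$, and let $\I_j^e$ and $\I_j^o$ be its even and odd parts.
The hypothesis for chaos in disorder is that, for some $p$,
\begin{equation}\label{Corr}
p\in\I_1\cap\I_2\quad\mbox{and}\quad
\e g^1_{i_1,\ldots,i_p}g^2_{i_1,\ldots,i_p}=t_p\in[0,1)\ \mbox{ for all }i_1,\ldots,i_p.
\end{equation}

\begin{theorem}\label{ThD}
Condition (\ref{Corr}) implies (\ref{Weven}). If $p$ is odd, it implies (\ref{Wodd}).
\end{theorem}

Let $\C_0$ be the family of sets $\A$ of positive integers such that every $\psi\in C[0,1]$
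with $\psi(0)=0$ is a uniform limit of linear combinations of $(x^p)_{p\in\A}$. (The restriction
$\psi(0)=0$, clearly necessary, is implicit in \cite{CP}; compare \cite{Chen14}.) For chaos in
temperature we need, for each parity $*\in\{e,o\}$, the condition
\begin{enumerate}
\item[$({\rm C}_1^*)$] either $\I_2^*\not\subseteq\I_1^*$, or the ratio
$\beta_{2,p}/\beta_{1,p}$ equals a constant $\tau$ on a set $\A\subseteq\I_1^*$ with
$\A\in\C_0$ and takes a value $\tau_0\ne\tau$ at some $p_0\in\I_1^*$.
\end{enumerate}
Condition $({\rm C}_2^*)$ is obtained by exchanging the two systems.

\begin{theorem}\label{ThT}
Suppose that the two systems have the same disorder, $g^1=g^2$. If for each $j\in\{1,2\}$ at
least one of $({\rm C}_j^e)$ and $({\rm C}_j^o)$ holds, then (\ref{Weven}) holds. If
$({\rm C}_1^o)$ and $({\rm C}_2^o)$ hold, then (\ref{Wodd}) holds.
\end{theorem}

These are Theorems 1 and 2 of \cite{CP}. The first was proved there by integrating by parts
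against a Gaussian field independent of one of the systems (see also \cite{CP17}), and we keep
that argument. The second was derived from the concentration of the Hamiltonian, hence from the
Parisi formula. Our observation is that the same argument as for disorder applies: the
polynomial approximation used in \cite{CP} produces a field that is \emph{almost} uncorrelated
with one system, and such a field is automatically small under the Gibbs measure of that system.

\smallskip\noindent
\textbf{A bound toward strong chaos.} The next statement involves the Parisi measures, and we
need the following fact about a single system, which is also used in \cite{CP}. For every
sequence $\beta=(\beta_p)$ with $\sum_p2^p\beta_p^2<\infty$, the free energy $N^{-1}\e\log Z_N$
converges to the value $\PP(\beta)$ of the Parisi formula \cite{Tal06,Pan14}. This limit is
differentiable in each $\beta_p$, with
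\begin{equation}\label{Parisi}
\frac{\partial\PP}{\partial\beta_p}=\beta_p\Bigl(1-\int_0^1q^p\,d\mu(q)\Bigr),
\end{equation}
where the probability measure $\mu$ on $[0,1]$ is a Parisi measure
\cite{TalPM,Pan08,PanBook}. No other result from spin glass theory will be used.

If $\I_j^e\in\C_0$, then (\ref{Parisi}) determines the Parisi measure $\mu_j$ of system $j$,
and we set $c_j=\min{\rm supp}\,\mu_j$. If $\I_j^e\notin\C_0$, we set $c_j=1$.

\begin{theorem}\label{ThS}
If (\ref{Weven}) holds, in particular under the hypotheses of Theorem \ref{ThD} or
Theorem \ref{ThT}, then for every $\eps>0$,
\begin{equation}\label{Strong}
\lim_{N\to\infty}\e\bigl\la I\bigl(|R_{1,1}|>\sqrt{c_1c_2}+\eps\bigr)\bigr\ra=0.
\end{equation}
\end{theorem}

Since $\sqrt{c_1c_2}\le\sqrt{c_j}$, this contains both parts of Theorems 3 and 4 of \cite{CP}.
It also shows that their parity assumption for the bound $\sqrt{c_1c_2}$ is not needed, as
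Chen \cite{Chen14} found for even models. The theorems in \cite{CP} are printed without $\eps$.
What is proved there is that the bound holds almost surely under every subsequential limit law
of the overlap, which is equivalent to the statement with $\eps$. One cannot take $\eps=0$: if
$c_1=0$ and $N$ is odd, then $|R_{1,1}|\ge1/N>\sqrt{c_1}$ always.

As in \cite{CP}, we obtain (\ref{Strong}) by applying the Cauchy-Schwarz inequality to many
replicas with small mutual overlaps. In \cite{CP}, the coupled identities serve to find such
replicas in both systems at once, on the event that the cross overlap is large. We show instead
that each system has them with probability close to one (Lemma \ref{LemSep}). This removes the
coupled identities, the limiting overlap array, the joint induction over the two systems and the
separate treatment of the two parities.

Finally, the proofs apply to the spherical models, with integrals over the sphere of radius
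$\sqrt N$ in place of sums. There Theorems \ref{ThD} and \ref{ThT} need no further assumption.
Theorem \ref{ThS} needs the spherical version of (\ref{Parisi}); for the class
$\I_1\cup\I_2\subseteq2\mathbb{N}\cup\{1\}$ considered in \cite{CP}, see \cite{TalS}.

\section{Test fields and integration by parts.}

By a \emph{test field} we mean a finite linear combination $X$ of the processes
$N^{-1}H^j_{N,p}$, with coefficients that do not depend on $N$. Then $\e X(\sigma)^2\le v/N$
for a constant $v=v(X)$. We say that $X$ has covariance $\psi$ with system $j$ if
$\e X(\sigma)H_N^j(\rho)=\psi(R(\sigma,\rho))$ for all $N$, $\sigma$ and $\rho$.

Let $D_u$ denote the derivative in the direction $u$. For a centered Gaussian pair consisting of
a variable $\xi$ and a vector $h$, Gaussian integration by parts reads
$\e\,\xi\Phi(h)=\e D_u\Phi(h)$ with $u=\e\,\xi h$. We apply it with $\xi=X(\sigma^1)$ to each
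term of the sum defining a Gibbs average. If $f$ is a nonrandom function of
$(\sigma^l,\rho^l)_{l\le n}$ and $H_N^1$ is moved in the direction
$u:\Sigma_N\to\mathbb{R}$, then
\begin{equation}\label{Der}
D_u\la f\ra=\Bigl\la f\Bigl(\sum_{l\le n}u(\sigma^l)-nu(\sigma^{n+1})\Bigr)\Bigr\ra,
\end{equation}
and similarly for $H_N^2$. The first lemma is all that weak chaos requires.

\begin{lemma}\label{LemWeak}
Let $p\ge1$. Suppose that for every $\eps>0$ there is a test field whose covariances $\psi$
with system $1$ and $\phi$ with system $2$ satisfy $|\psi(x)|\le\eps$ and
$|\phi(x)-x^p|\le\eps$ on $[-1,1]$. Then
\[
\lim_{N\to\infty}\e\bigl\la\bigl((R_{1,1})^p-(R_{1,2})^p\bigr)^2\bigr\ra=0.
\]
\end{lemma}

\begin{proof}
Fix $\eps$ and such a field $X$, and let $s=(\e\la X(\sigma^1)^2\ra)^{1/2}$. Integrating one
of the two factors $X(\sigma^1)$ by parts,
\[
s^2\le\frac vN+\e\bigl\la X(\sigma^1)\bigl(\psi(1)-\psi(R^1_{1,2})\bigr)\bigr\ra
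\le\frac vN+2\eps s,
\]
so $s\le\sqrt{v/N}+2\eps$. A second integration by parts and the symmetry between $\rho^1$ and
$\rho^2$ give
\begin{align*}
s\ge\e\bigl\la X(\sigma^1)(R_{1,1})^p\bigr\ra
&=\e\bigl\la(R_{1,1})^p\bigl(\psi(1)-\psi(R^1_{1,2})+\phi(R_{1,1})-\phi(R_{1,2})\bigr)\bigr\ra\\
&\ge\frac12\,\e\bigl\la\bigl((R_{1,1})^p-(R_{1,2})^p\bigr)^2\bigr\ra-4\eps.
\end{align*}
Let $N\to\infty$ and then $\eps\to0$.
\end{proof}

For Theorem \ref{ThS} we also need the concentration of the energy in one system. This is due
to Panchenko \cite{Pan10}. We include the standard proof by exponential moments (compare
\cite{AC}).

\begin{lemma}\label{LemEnergy}
Let $\mu_1$ be a Parisi measure of system $1$ and $e_p=\beta_{1,p}(1-\int q^p\,d\mu_1)$. Then
$\e\la|N^{-1}H^1_{N,p}(\sigma^1)-e_p|\ra\to0$.
\end{lemma}

\begin{proof}
Let $F_N(\lambda)=N^{-1}\log\la\exp\lambda H^1_{N,p}(\sigma^1)\ra-\lambda e_p$. The first term
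is the increment of $N^{-1}\log Z_N^1$ when $\lambda$ is added to $\beta_{1,p}$. By the Gaussian
Poincar\'e inequality, $N^{-1}\log Z_N^1$ has variance $O(1/N)$. Hence $F_N(\lambda)$ converges
in $L^1$ to a constant, which is $o(\lambda)$ as $\lambda\to0$ by (\ref{Parisi}). For
$\lambda>0$, Jensen's inequality and $e^{|x|}\le e^x+e^{-x}$ give
\[
\lambda\bigl\la|N^{-1}H^1_{N,p}(\sigma^1)-e_p|\bigr\ra
\le N^{-1}\log2+\max\bigl(F_N(\lambda),F_N(-\lambda)\bigr).
\]
Take expectations, divide by $\lambda$, and let $N\to\infty$ and then $\lambda\to0$.
\end{proof}

\section{Proof of the main results.}

To prove weak chaos it remains to write down the test fields.

\begin{proof}[Proof of Theorems \ref{ThD} and \ref{ThT}]
Under (\ref{Corr}), the field
\[
X=\frac{H^2_{N,p}-t_pH^1_{N,p}}{N\beta_{2,p}(1-t_p^2)}
\]
has covariances $\psi=0$ and $\phi=x^p$. If $p\in\I_2\setminus\I_1$, the same is true of
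$X=H^2_{N,p}/(N\beta_{2,p})$. In the second alternative of $({\rm C}_1^*)$, choose a polynomial
$Q=\sum_{p\in\A}a_px^p$ uniformly close to $x^{p_0}$ on $[0,1]$. All the exponents have the same
parity, so it is equally close on $[-1,1]$. Since $g^1=g^2$, the field
\[
X=\frac1{N(\tau_0-\tau)}\Bigl(\frac{H^1_{N,p_0}}{\beta_{1,p_0}}
-\sum_{p\in\A}a_p\frac{H^1_{N,p}}{\beta_{1,p}}\Bigr)
\quad\mbox{has}\quad
\psi=\frac{x^{p_0}-Q}{\tau_0-\tau},\quad\phi=x^{p_0}+\tau\psi,
\]
and $\psi$ is as small as we wish. Thus Lemma \ref{LemWeak} applies with the exponent $p$ under
(\ref{Corr}), and with an exponent of parity $*$ under $({\rm C}_1^*)$.

The same holds with the systems exchanged. In either theorem we therefore have exponents $p,p'$
such that
\[
(R_{1,1})^p-(R_{1,2})^p\to0\quad\mbox{and}\quad(R_{1,2})^{p'}-(R_{2,2})^{p'}\to0
\]
in probability under $\e\la\cdot\ra$. By the uniform continuity of roots and the triangle
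inequality, $|R_{1,1}|-|R_{2,2}|\to0$ in probability, hence in $L^2$. This is (\ref{Weven}),
because $R_{1,1}$ and $R_{2,2}$ are i.i.d.\ under $\la\cdot\ra$. In the cases where
(\ref{Wodd}) is claimed, $p$ and $p'$ can be taken odd, and the argument works without absolute
values.
\end{proof}

Call a list of configurations \emph{$d$-separated} if any two of its entries have overlap in
$[-d,d]$. Let $Y_n^j(d)$ be the probability, given the disorder, that $n$ replicas from $G_N^j$
are $d$-separated.

\begin{lemma}\label{LemSep}
For $j\in\{1,2\}$, $n\ge1$ and $d>c_j$,
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\p\bigl(Y_n^j(d)\le\delta\bigr)=0.
\]
\end{lemma}

This fact can also be read from the description of the Gibbs measure by Ruelle probability
cascades, which rests on ultrametricity \cite{PanBook,Jag}. We prove it directly. The union
bound (\ref{Union}) below is the one in Lemma 4 of \cite{CP} and in the proof of Talagrand's
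positivity principle in \cite{PanBook}. On its own, it only leads to a lower bound on
$\e Y_n^j(d)$. We add a weight $W$ that is close to one for the bad disorders, yet varies so
slowly that it hardly affects the integration by parts.

\begin{proof}
Take $j=1$. The cases $n=1$ and $d\ge1$ are trivial, so we may assume that $d<1$, which forces
$\I_1^e\in\C_0$. Suppose that the claim holds for $n$ and all $d>c_1$, and fix $c_1<b<d<1$. Let
$A$ be the event that $\sigma^1,\ldots,\sigma^n$ are $b$-separated and $B$ the event that
$\sigma^1,\ldots,\sigma^{n+1}$ are $d$-separated. For $\theta>0$, set
\[
U=\la I_A\ra=Y_n^1(b),\qquad V=\la I_B\ra=Y_{n+1}^1(d),\qquad W=1-V^\theta\in[0,1].
\]
As a function of $H_N^1$, $V$ is either identically zero or everywhere positive, and
$|D_uV|\le2(n+1)\|u\|_\infty V$ by (\ref{Der}). Using also $1-y^\theta\le\theta\log(1/y)\le\theta/y$
for $y>0$, we get
\begin{equation}\label{Slow}
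|D_uW|\le2(n+1)\theta\|u\|_\infty\quad\mbox{and}\quad WV\le\theta.
\end{equation}

Let $\chi:[-1,1]\to[0,1]$ be continuous and even, equal to $0$ for $|x|\le b$ and to $1$ for
$|x|\ge d$. Then $\gamma:=\chi(1)-\int\chi\,d\mu_1\ge\mu_1([0,b])>0$ and, on the event $A$,
\begin{equation}\label{Union}
\sum_{l\le n}\chi(R^1_{1,l})-\sum_{l\le n}\chi(R^1_{l,n+1})
=1-\sum_{l\le n}\chi(R^1_{l,n+1})\le I_B.
\end{equation}
Given $\eps\in(0,1)$, choose a polynomial $\psi=\sum_{p\in\I_1^e}a_px^p$ with
$|\psi-\chi|\le\eps$ on $[-1,1]$. The test field $X=N^{-1}\sum_pa_pH^1_{N,p}/\beta_{1,p}$ has
covariance $\psi$ with system $1$. By Lemma \ref{LemEnergy}, $X(\sigma^1)$ converges in $L^1$ to
the constant $\psi(1)-\int\psi\,d\mu_1\ge\gamma-2\eps$. Therefore,
\begin{align*}
\gamma\,\e WU-2\eps-o(1)&\le\e W\bigl\la X(\sigma^1)I_A\bigr\ra\\
&\le\e W\Bigl\la I_A\Bigl(\sum_{l\le n}\psi(R^1_{1,l})-n\psi(R^1_{1,n+1})\Bigr)\Bigr\ra
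+4(n+1)\theta\\
&\le\e WV+2n\eps+4(n+1)\theta.
\end{align*}
The second line is integration by parts, with the derivative of $W$ bounded by (\ref{Slow}) and
$|\psi|\le2$. For the third, replace $n\psi(R^1_{1,n+1})$ by $\sum_{l\le n}\psi(R^1_{l,n+1})$,
as the symmetry of $A$ allows, and use (\ref{Union}). Since $WV\le\theta$ and $\eps$ is
arbitrary,
\[
\limsup_{N\to\infty}\e WU\le(4n+5)\theta/\gamma.
\]
If $V\le2^{-1/\theta}$ and $U>\eta$, then $WU\ge\eta/2$. By Markov's inequality, for every
$\eta>0$,
\[
\limsup_{N\to\infty}\p\bigl(V\le2^{-1/\theta}\bigr)
\le\limsup_{N\to\infty}\p(U\le\eta)+\frac{2(4n+5)\theta}{\gamma\eta}.
\]
Letting $\theta\to0$ and then $\eta\to0$ gives the claim for $n+1$, by the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThS}]
Fix $\eps>0$, and choose $d_1>c_1$, $d_2>c_2$ and $n$ such that
\[
(d_1^2+1/n)(d_2^2+1/n)\le(\sqrt{c_1c_2}+\eps)^4.
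\]
Let $m=\la|R_{1,1}|\ra$, and let $T$ be the probability, given the disorder, that
$|R_{l,l'}|<m-\eps$ for some $l,l'\le n$. By (\ref{Weven}), $T\to0$ in probability. By Lemma
\ref{LemSep}, it follows that $Y_n^1(d_1)Y_n^2(d_2)>T$ with probability tending to one. When
this happens, there exist a $d_1$-separated list $\sigma^1,\ldots,\sigma^n$ and a
$d_2$-separated list $\rho^1,\ldots,\rho^n$ with $|R_{l,l'}|\ge m-\eps$ for all $l,l'\le n$.
The vectors
\[
S_1=\frac1{nN}\sum_{l\le n}\sigma^l\otimes\sigma^l,\qquad
S_2=\frac1{nN}\sum_{l\le n}\rho^l\otimes\rho^l
\]
in $\mathbb{R}^{N^2}$ satisfy $\|S_j\|^2\le d_j^2+1/n$, so
\[
(m-\eps)_+^2\le\frac1{n^2}\sum_{l,l'\le n}(R_{l,l'})^2=(S_1,S_2)
\le\|S_1\|\,\|S_2\|\le(\sqrt{c_1c_2}+\eps)^2.
\]
Thus $m\le\sqrt{c_1c_2}+2\eps$ with probability tending to one. Together with (\ref{Weven}),
this gives (\ref{Strong}) with $3\eps$ in place of $\eps$.
\end{proof}

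\end{document}
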